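\documentclass[12pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{define}{Definition}[subsection]
\newtheorem{example}[define]{Example}
\newtheorem{construction}[define]{Construction}
\theoremstyle{plain}
\newtheorem{theo}[define]{Theorem}
\newtheorem{lemma}[define]{Lemma}
\newtheorem{prop}[define]{Proposition}
\newtheorem{cor}[define]{Corollary}
\newcommand{\B}{\mathbb B}
\newcommand{\X}{\mathbb X}
\newcommand{\PB}{\widehat{\mathbb B}}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\sE}{\mathscr E}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sS}{\mathscr S}
\newcommand{\sW}{\mathscr W}
\newcommand{\set}{\mathbf{Set}}
\newcommand{\cat}{\mathbf{Cat}}
\newcommand{\dfib}{\mathbf{DFib}}
\newcommand{\Mod}{\mathbf{Mod}}
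\newcommand{\spn}{\mathbb S\mathbf{pan}}
\newcommand{\prof}{\mathbb P\mathbf{rof}}
\newcommand{\dbllax}{\mathbb L\mathbf{ax}}
\newcommand{\dblfib}{\mathbb D\mathbf{Fib}}
\newcommand{\Sh}{\mathbb S\mathbf h}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ob}{ob}
\newcommand{\pto}{\mathrel{\ooalign{\hfil$\mapstochar\mkern5mu$\hfil\cr$\to$\cr}}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Double Toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grothendieck toposes are the left exact localizations of categories of presheaves. This paper determines the corresponding notion for Par\'e's span-valued lax presheaves on double categories, or equivalently for discrete double fibrations. A double category is a left exact localization of such presheaves if and only if it consists of the sheaves on a double site, and if and only if it satisfies six exactness axioms. Over a small equipment, all localizations are classified by double topologies, and geometric morphisms are classified by flat double functors.
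\end{abstract}

\tableofcontents

\section{Introduction}

A Grothendieck topos can be recognized in three ways. It is a left exact localization of a category of presheaves; it is the category of sheaves on a site; and it is a category satisfying Giraud's axioms \cite{MM}. Diaconescu's theorem \cite{Dia} then describes the geometric morphisms into it by flat functors on the site.

For a double category $\B$, Par\'e \cite{ParY} identified the presheaves as the lax functors $\B^{op}\to\spn$. Lambert \cite{Lam} proved that they correspond to discrete double fibrations, by an equivalence of virtual double categories
\[ \dblfib(\B)\simeq\dbllax(\B^{op},\spn). \]
Arkor \cite{Ark} removed the assumption that $\B$ is strict, and related representation theorems appear in \cite{CLPS} and \cite{FM}. The closing section of \cite{Lam} looks ahead to a notion of ``double topos'' as a setting for formal category theory. Schultz \cite{Sch} had earlier proposed a hierarchy of exactness conditions on equipments, modeled on the one that ends in Grothendieck toposes, and had developed its regular and exact levels.

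This paper isolates the Grothendieck version of the notion. It shows that the three descriptions of a topos have double-categorical counterparts which again agree, and it proves the counterpart of Diaconescu's theorem.

\subsection{Overview and Motivation}

The prototype of a double topos is $\prof$, the presheaves on the terminal double category. Its profunctors between two fixed categories form a topos. Its objects admit two kinds of quotient: one can adjoin morphisms without changing the objects, and one can identify objects without changing the hom-sets. A double topos is an equipment whose hom-categories are toposes and in which both kinds of quotient are well behaved.

A double topology has two parts as well. One is a Grothendieck topology $J$ on objects and arrows. The other is a Grothendieck topology $K$ on each category of proarrows, compatible with composition. A single axiom ties them together: if the arrows $f$ cover $x$ for $J$, then the counits
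\[ f^*\otimes f_!\longrightarrow u_x \]
cover the unit proarrow for $K$. This axiom makes restriction to a cover an equivalence on modules, which is what allows locally defined elements to be composed.

The classical theory does not simply apply levelwise. The category $\dfib(\B)$ need not be a topos, or even regular, since for $\B=\mathbf 1$ it is $\cat$. Moreover the objects of a double sheaf need not form an ordinary sheaf, for the same reason that a functor is not determined by its effect on objects (Example \ref{ex:finite}).

The closest precedent is Street's sheaf theory and Giraud theorem for 2-categories \cite{StrS}, where there are no proarrows. The use of full subobjects to define covers and sheaves follows that paper. The compatibility of $K$ with composition is Day's reflection condition \cite{Day}. Axioms about collages go back to Wood \cite{Wood} and to \cite{CKW}, and take forms close to the one used here in \cite{GS}, \cite{Sch} and \cite{Kaw}. The characterization theorems of \cite{CKW}, \cite{GS} and \cite{Kaw} concern all the categories enriched in a given base, rather than left exact localizations. Sheaves on ordered groupoids are treated double-categorically in \cite{DP}. To the author's knowledge, no Giraud theorem, classification of localizations or Diaconescu theorem has been available for Par\'e's presheaves.

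\subsection{Organization and Results}

Section 2 collects what is needed about lax presheaves and their modules.

Section 3 defines double sites and constructs sheafification. It ends with the first main result, Theorem \ref{thm:class}. For a small equipment $\B$ there are bijections
\[ \{\text{double topologies on }\B\}\;\cong\;\{\text{localizations of }\dfib(\B)\}\;\cong\;\{\text{localizations of }\dblfib(\B)\}. \]
The middle term refers only to the ordinary category of discrete double fibrations.

Section 4 gives the axioms for a double topos and verifies them for localizations of presheaves.

Section 5 proves the other two main results. Theorem \ref{thm:giraud} says that the following are equivalent for a double category $\X$:
\begin{enumerate}
\item $\X$ is a localization of $\dbllax(\B^{op},\spn)$ for some small double category $\B$;
\item $\X$ is the double category of sheaves on a double site;
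\item $\X$ satisfies the axioms.
\end{enumerate}
Theorem \ref{thm:dia} identifies geometric morphisms into sheaves with flat, cover-preserving double functors on the site.

\subsection{Conventions and Notation}

Double categories are pseudo, and their constraint cells are suppressed. The words ``arrow,'' ``proarrow'' and ``cell'' and the symbols $\B_0$, $\B_1$ and $u$ are used as in \cite{Lam}. External composition, however, is written in diagrammatic order: $p\colon x\pto y$ and $q\colon y\pto z$ have composite $p\otimes q$. The two arrows bounding a cell are its \textbf{sides}, and a cell is \textbf{globular} if its sides are identities. Proarrows $x\pto y$ and globular cells form the hom-category $\B(x,y)$ of the bicategory of $\B$.

In an \textbf{equipment} \cite{Shu}, each arrow $f\colon x\to y$ has a companion $f_!\colon x\pto y$ and a conjoint $f^*\colon y\pto x$. These are adjoint, with counit $\varepsilon_f\colon f^*\otimes f_!\to u_y$. Cells $q\to p$ with sides $f,g$ correspond to globular cells from $q$ to the restriction $p(f,g)=f_!\otimes p\otimes g^*$, and also to globular cells $f^*\otimes q\otimes g_!\to p$. An arrow $f$ is \textbf{fully faithful} if $u_x\to u_y(f,f)$ is invertible.

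Virtual double categories have units and their functors are normal. Functors between virtual equipments preserve restrictions \cite[\S7]{CS}, and hence fully faithful arrows. A \textbf{geometric morphism} $\X\to\mathbb Y$ is a functor $N\colon\X\to\mathbb Y$ with a left adjoint $L$ such that $L_0$ and $L_1$ preserve finite limits. Thus multicells $(M_1,\dots,M_k)\to NP$ correspond to multicells $(LM_1,\dots,LM_k)\to P$. Between double categories, $L$ is a pseudo double functor by doctrinal adjunction \cite{GP}. If the counit is invertible, $\X$ is a \textbf{localization} of $\mathbb Y$ and is identified with its replete image. A localization of an ordinary category is a full replete reflective subcategory with left exact reflector.

``Topos'' means Grothendieck topos, possibly degenerate. A functor from a small category $\sC$ to a topos is \textbf{flat} if its cocontinuous extension to $[\sC^{op},\set]$ is left exact. Two classical facts are used. A functor is flat if and only if it is filtering \cite[VII.9]{MM}. The inclusion of a small full generating subcategory of a topos is flat and dense \cite[Appendix]{MM}.

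\section{Lax Presheaves, Modules, and Collages}

\subsection{Bimodules over a Base}

\begin{define}
A \textbf{base} is a bicategory whose hom-categories are toposes and whose composition preserves small colimits in each variable.
\end{define}

Let $\sW$ be a base. A small $\sW$-category $C$ has a set of objects $i$, each lying over an object $x_i$ of $\sW$, and homs $C(i,j)\in\sW(x_i,x_j)$ with compositions and units. Bimodules between such categories compose by the usual coequalizers and form a bicategory $\Mod(\sW)$ \cite{BCSW}. Limits and colimits of bimodules are computed componentwise. The bimodules $C\pto D$ are the algebras for a cocontinuous monad on a product of toposes, and so the coalgebras for its right adjoint. Hence $\Mod(\sW)$ is again a base. The next lemma is a form of the classical Morita argument.

\begin{lemma}\label{lem:morita}
Let $\sW$ be a base.
\begin{enumerate}
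\item An adjunction in $\sW$ with invertible unit and epic counit is an equivalence.
\item Let $h\colon C\to D$ be a fully faithful $\sW$-functor such that, for all $d,d'$, the compositions $D(d,hi)\otimes D(hi,d')\to D(d,d')$ are jointly epic. Then the adjoint bimodules $D(h-,-)$ and $D(-,h-)$ form an equivalence. Hence restriction of bimodules along $h$, on either side, is an equivalence of categories, and $M(-,h)\otimes_C M'(h,-)\cong M\otimes_D M'$.
\item Suppose that $\sW$ is the bicategory of an equipment $\X$. For a small family $f_i\colon x_i\to A$, let $\Ker f$ be the $\sW$-category with homs $u_A(f_i,f_j)$. If families $f$ into $A$ and $g$ into $A'$ each have jointly epic counits, then $M\mapsto(M(f_i,g_j))$ is an equivalence
\[ \X(A,A')\simeq\Mod(\sW)(\Ker f,\Ker g). \]
These equivalences are compatible with composition and units.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varepsilon\colon c=r\otimes l\to u$ be the counit in (1). By a triangle identity $l\otimes\varepsilon$ is invertible, hence so is $c\otimes\varepsilon$. If $p_1,p_2\colon k\rightrightarrows c$ is the kernel pair of $\varepsilon$, it follows that $c\otimes p_1=c\otimes p_2$. Now
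\[ p_i\circ(\varepsilon\otimes k)=(\varepsilon\otimes c)\circ(c\otimes p_i), \]
and $\varepsilon\otimes k$ is epic. So $p_1=p_2$. Thus $\varepsilon$ is monic as well as epic, and is invertible.

Statement (2) is (1) applied in $\Mod(\sW)$. For (3), regard $A$ as a one-object category with hom $u_A$. The families $(f_{i!})$ and $(f_i^*)$ are adjoint bimodules between $\Ker f$ and $A$. The unit is invertible by the definition of $\Ker f$, and the counit is epic by hypothesis. So (1) applies again.
\end{proof}

\subsection{Lax Presheaves}

Let $\B$ be any small double category, and write $\PB=\dbllax(\B^{op},\spn)$. Thus $\PB_0\simeq\dfib(\B)$. It is convenient to state the definitions of \cite{ParY} in terms of elements.

A \textbf{lax presheaf} $F$ consists of a presheaf $F_0$ on $\B_0$, whose members $\xi\in F(x)$ are the \textbf{objects} of $F$, and a presheaf on $\B_1$, whose members $\varphi\in F(p)$ are its \textbf{elements}. Restriction along an arrow or a cell is written $\xi f$ or $\varphi\alpha$. Elements have natural sources and targets, and $F(p;\xi,\zeta)$ is the set of those from $\xi$ to $\zeta$. There are units $1_\xi\in F(u_x)$ and composites $\varphi\cdot\psi\in F(p\otimes q)$. These are associative, unital, and natural:
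\[ (\varphi\alpha)\cdot(\psi\beta)=(\varphi\cdot\psi)(\alpha\otimes\beta),\qquad 1_{\xi f}=1_\xi u_f. \]
A \textbf{module} $M\colon F\pto G$ is a presheaf on $\B_1$ with sources in $F_0$, targets in $G_0$, and natural commuting actions of $F$ and $G$. A multicell $(M_1,\dots,M_k)\to M$ sends composable elements over $p_1,\dots,p_k$ to an element over $p_1\otimes\dots\otimes p_k$. It is natural, equivariant for the outer actions, and balanced for the inner ones.

\begin{define}
A category $C$ enriched in a virtual equipment has objects $i$ lying over objects $x_i$, proarrows $C(i,j)\colon x_i\pto x_j$, and associative and unital composition multicells. A \textbf{cocone} from $C$ to $A$ consists of arrows $f_i\colon x_i\to A$ and cells $C(i,j)\to u_A$ with sides $f_i,f_j$ that preserve compositions and units. A universal cocone is a \textbf{collage} $\Col C$.
\end{define}

The following properties of $\PB$ will be used throughout.

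\begin{enumerate}
\item[(P1)] The category $\PB_0$ is locally finitely presentable, and limits in $\PB_0$ and $\PB_1$ are levelwise. Units and restrictions are given by $u_F(p)=F(p)$ and $M(h,k)(p;\xi,\zeta)=M(p;h\xi,k\zeta)$. The fully faithful monomorphisms are therefore the \textbf{full subobjects}, consisting of a subpresheaf of objects and all elements between them.
\item[(P2)] Each $\PB(F,G)$ is a presheaf topos, since a module is a family of sets $M(p;\xi,\zeta)$ with unary operations. A multicell with a colimit of modules in one position is a compatible family of multicells.
\item[(P3)] There are representables $Yx$ and $Yp$, with $Yx(z)=\B_0(z,x)$, $Yx(q)=\B_1(q,u_x)$ and $Yp(q)=\B_1(q,p)$. By Par\'e's Yoneda lemma \cite{ParY}, maps $Yx\to F$ correspond to $F(x)$, and cells $Yp\to M$ to $M(p)$.
\item[(P4)] A small $\PB$-category $C$, with $i$ lying over $F_i$, has a collage. Its objects are $\coprod_iF_i(x)$ and its elements are $\coprod_{i,j}C(i,j)(p)$.
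\item[(P5)] If $R\rightrightarrows F$ is an equivalence relation with fully faithful projections, the levelwise quotient $F/R$ is a lax presheaf. The map $F\to F/R$ is fully faithful, is the coequalizer of $R$, and has kernel pair $R$. Every fully faithful map that is surjective on objects arises in this way from its kernel pair.
\end{enumerate}

Only (P5) needs comment. If $\xi\mathrel R\xi'$ and $\zeta\mathrel R\zeta'$, then each element of $F(p;\xi,\zeta)$ is related to exactly one element of $F(p;\xi',\zeta')$. So a class of elements has a unique representative between any chosen representatives of its source and target. Composition of classes is defined using such representatives. It is well defined because $R$ is closed under composition.

\subsection{Presheaves on an Equipment}

Now let $\B$ be a small equipment. Sufficient conditions for modules to compose are known \cite{ParC,CT}, and the relation between lax presheaves and local cocompletion is studied in \cite{Ark}. The explicit form needed here is proved directly.

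\begin{construction}
Let $\sB$ be the base with the objects of $\B$, with hom-categories $[\B(x,y)^{op},\set]$, and with Day convolution as composition. Proarrows are identified with the presheaves they represent. A module $M$ has \textbf{components} $M(\xi,\zeta)\in\sB(x,y)$, given by $p\mapsto M(p;\xi,\zeta)$. The components of $u_F$ make the objects of $F$ into a $\sB$-category $F^e$.

For $\xi\in F(x)$ and $f\colon z\to x$, restricting $1_\xi$ along the cartesian cells $f_!\to u_x$ and $f^*\to u_x$ gives elements
\[ \kappa_f\in F(f_!;\xi f,\xi),\qquad\kappa^f\in F(f^*;\xi,\xi f). \]
By naturality, $\kappa^f\cdot\kappa_f=1_\xi\varepsilon_f$. Likewise $\kappa_{f'}\cdot\kappa_f=\kappa_{ff'}$ and $\kappa^f\cdot\kappa^{f'}=\kappa^{ff'}$.
\end{construction}

\begin{prop}\label{prop:mod}
Let $\B$ be a small equipment.
\begin{enumerate}
\item Restriction along the opcartesian cell $p\to f^*\otimes p\otimes g_!$ is a bijection from $M(f^*\otimes p\otimes g_!;\xi,\zeta)$ to $M(p;\xi f,\zeta g)$. That is,
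\begin{equation}\label{eq:res} M(\xi f,\zeta g)\cong f_!\otimes M(\xi,\zeta)\otimes g^*. \end{equation}
\item Taking components identifies modules $F\pto G$ with bimodules $F^e\pto G^e$, and likewise for globular multicells. Hence $\PB$ is an equipment, with composition computed in $\Mod(\sB)$.
\item The component at the identities gives equivalences $\PB(Yx,Yy)\simeq\sB(x,y)$ compatible with composition. In particular $Y\colon\B\to\PB$ is a pseudo double functor.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The inverse is $\varphi\mapsto\kappa^f\cdot\varphi\cdot\kappa_g$, by the companion and conjoint identities and the unit laws.

(2) A bimodule is like a module, except that restriction is given only along globular cells. Let $\alpha\colon q\to p$ have sides $f,g$, and let $\bar\alpha\colon q\to f_!\otimes p\otimes g^*$ be the corresponding globular cell. In any module, naturality of the actions gives
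\[ \varphi\alpha=(\kappa_f\cdot\varphi\cdot\kappa^g)\bar\alpha. \]
In a bimodule, take this as the definition. It is functorial by the composition laws for $\kappa$. If $\beta$ has sides $g,h$, then $\overline{\alpha\otimes\beta}$ is $\bar\alpha\otimes\bar\beta$ followed by $1\otimes\varepsilon_g\otimes1$. Since $\kappa^g\cdot\kappa_g=1_\zeta\varepsilon_g$, it follows that
\[ (\varphi\alpha)\cdot(\psi\beta)=(\kappa_f\cdot\varphi\cdot\kappa^g\cdot\kappa_g\cdot\psi\cdot\kappa^h)(\bar\alpha\otimes\bar\beta)=(\varphi\cdot\psi)(\alpha\otimes\beta). \]
So the actions are natural for all cells. The same calculation shows that a multicell of bimodules is natural for all cells: equivariance moves the outer $\kappa$'s outside, and balancing brings each inner pair together. Nullary multicells on both sides are maps out of the unit. Multicells with arbitrary sides reduce to globular ones by restriction, so composites of bimodules are composites in $\PB$.

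(3) The full subcategory of $(Yx)^e$ on $1_x$ has hom $u_x$. By \eqref{eq:res}, composition $Yx(f,1)\otimes Yx(1,g)\to Yx(f,g)$ is invertible. Now apply Lemma \ref{lem:morita}(2).
\end{proof}

\begin{lemma}\label{lem:free}
Suppose that $Q_0$ is a coproduct of representables, with generators $\xi_i\in Q(x_i)$. Let $C$ be the full subcategory of $Q^e$ on the $\xi_i$. Then maps $Q\to G$ correspond to $\sB$-functors $C\to G^e$.
\end{lemma}
\begin{proof}
Let $h$ be such a functor, and put $h(\xi_if)=h(\xi_i)f$. By Proposition \ref{prop:mod}(1), an element from $\xi_if$ to $\xi_jg$ is uniquely of the form $\psi o$, where $o$ is the opcartesian cell and $\psi$ goes from $\xi_i$ to $\xi_j$. We must put $h(\psi o)=(h\psi)o$. Any cell is an opcartesian cell followed by a globular one. So $h(\psi\alpha)=(h\psi)\alpha$ for every cell $\alpha$ and every $\psi$ between generators, and $h$ is natural. A composable pair has the form $(\psi\alpha,\psi'\alpha')$ with $\psi,\psi'$ composable between generators and $\alpha,\alpha'$ composable. Hence $h$ preserves composites. It preserves units since $1_{\xi_if}=1_{\xi_i}u_f$.
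\end{proof}

\begin{construction}
A string of modules $M_i\colon F_{i-1}\pto F_i$ gives a $\PB$-category with objects $0,\dots,k$. Its hom from $i$ to $j$ is $M_{i+1}\otimes\dots\otimes M_j$ for $i\le j$, and is empty otherwise. Write $\Col(M_1,\dots,M_k)$ for the collage, and call the $F_i$ its \textbf{vertices}. It is the colimit of the $\Col(M_i)$ glued along their common vertices. Every map into $\Col(M)$ has the form $\Col(M')\to\Col(M)$ for a cell $M'\to M$.

Put $\gen{p_1,\dots,p_k}=\Col(Yp_1,\dots,Yp_k)$. Maps $\gen p\to F$ correspond to elements of $F(p)$, and maps $\gen{p_1,\dots,p_k}\to F$ to composable tuples. By Proposition \ref{prop:mod}(3), the subobjects of $\gen p$ containing both vertices are the $\Col(S)$ for sieves $S$ on $p$ in $\B(x,y)$. For a sieve $R$ on $x$ in $\B_0$, write $R^\sharp\subseteq Yx$ for the full subobject on $R$.
\end{construction}

\section{Double Sites and Sheaves}

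Throughout this section $\B$ is a small equipment.

\subsection{Double Topologies}

\begin{define}
A \textbf{double topology} on $\B$ consists of a Grothendieck topology $J$ on $\B_0$ and a Grothendieck topology $K$ on each $\B(x,y)$, subject to two axioms.
\begin{enumerate}
\item[(T1)] If $P$ is a $K$-sheaf, then so are $P(n\otimes-)$ and $P(-\otimes n)$ for every proarrow $n$ for which they are defined.
\item[(T2)] If $R$ is a $J$-covering sieve on $x$, then the counits $\varepsilon_f\colon f^*\otimes f_!\to u_x$ with $f\in R$ generate a $K$-covering sieve.
\end{enumerate}
The triple $(\B,J,K)$ is a \textbf{double site}.
\end{define}

\begin{define}
A lax presheaf $F$ is a \textbf{sheaf} if
\begin{enumerate}
\item[(S1)] each component $F(\xi,\zeta)$ is a $K$-sheaf; and
\item[(S2)] for each $J$-covering sieve $R$ on $x$, every map $R^\sharp\to F$ extends uniquely to $Yx$.
\end{enumerate}
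A \textbf{sheaf module} is a module between sheaves whose components are $K$-sheaves. Sheaves and sheaf modules form a full sub-virtual double category $\Sh(\B,J,K)$ of $\PB$.
\end{define}

A map of ordinary presheaves is called locally bijective if sheafification inverts it, that is, if it is locally injective and locally surjective.

\begin{define}
A map $h\colon F\to G$ is a \textbf{local isomorphism} if $h_0$ is $J$-locally bijective and each $F(\xi,\zeta)\to G(h\xi,h\zeta)$ is $K$-locally bijective. A cell $M\to M'$ is a local isomorphism if its sides $h,k$ are, and each $M(\xi,\zeta)\to M'(h\xi,k\zeta)$ is $K$-locally bijective.
\end{define}

\begin{construction}[Cf. \cite{Day}]
The functors in (T1) are right adjoint to convolution with $n$. So convolution with $n$ preserves $K$-locally bijective maps. Taking colimits, so does convolution with any presheaf. Hence the $K$-sheaves form a base $\sS$, with sheafified convolution as composition, and sheafification is a pseudofunctor $a_K\colon\sB\to\sS$. It induces a pseudofunctor $\Mod(\sB)\to\Mod(\sS)$. Bimodules $a_KF^e\pto a_KG^e$ are the same as modules $F\pto G$ whose components are $K$-sheaves.
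\end{construction}

By \eqref{eq:res}, $\Col(S)\to\gen p$ is a local isomorphism exactly when $S$ covers. Clearly $R^\sharp\to Yx$ is one exactly when $R$ covers.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item If $h\colon F\to G$ is a local isomorphism, then $a_KF^e\to a_KG^e$ satisfies the hypotheses of Lemma \ref{lem:morita}(2).
\item Local isomorphisms of lax presheaves are closed under finite limits and satisfy two-out-of-three. A monomorphism through which one factors is itself one.
\item Local isomorphisms of modules are closed under composition, finite limits and $\otimes$. A cell is one if and only if the induced map of collages is. A string of them with matching sides induces a local isomorphism $\Col(M_1,\dots,M_k)\to\Col(M_1',\dots,M_k')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The functor is fully faithful by definition. Let $\zeta\in G(y)$. The arrows $g$ with $\zeta g$ in the image of $h$ form a covering sieve on $y$. Since $\kappa^g\cdot\kappa_g=1_\zeta\varepsilon_g$, the map
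\[ \varepsilon_g\otimes1\colon g^*\otimes g_!\otimes G(\zeta,\zeta')\longrightarrow G(\zeta,\zeta') \]
factors through the composition $G(\zeta,\zeta g)\otimes G(\zeta g,\zeta')\to G(\zeta,\zeta')$. By (T2), the maps $\varepsilon_g\otimes1$ are jointly epic in $\sS$.

(2) Finite limits are computed on objects and on components, and sheafification is left exact. The only nontrivial case of two-out-of-three is to show that $k\colon G\to H$ is a local isomorphism when $h$ and $kh$ are. Here $u_G\to u_H(k,k)$ becomes invertible in $\Mod(\sS)$ after restriction along $h$, so it is invertible there by (1). Finally, if $mh$ is a local isomorphism with $m$ monic, then $h$ is its pullback along $m$, and two-out-of-three applies.

(3) Let $M_1\to M_1'$ and $M_2\to M_2'$ be local isomorphisms with sides $h,k$ and $k,l$. In $\Mod(\sS)$, part (1) gives
\[ M_1\otimes M_2\cong M_1'(h,k)\otimes M_2'(k,l)\cong(M_1'\otimes M_2')(h,l). \]
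This proves closure under $\otimes$. The other statements follow by inspecting objects and components.
\end{proof}

\subsection{Sheafification}

\begin{construction}
By Lemma \ref{lem:local}(2), the local isomorphisms admit a calculus of right fractions \cite{GZ}. Let $q\colon\PB_0\to\sQ$ be the functor to the category of fractions. A morphism $G\to F$ in $\sQ$ is represented by a local isomorphism $w\colon G'\to G$ and a map $G'\to F$. Two representatives are equivalent when they agree on a common refinement.

The category $\sQ$ is locally small. To see this, build a subobject $G''\subseteq G'$ in countably many steps, beginning with one preimage of each object in the image of $w$. At each step, close under the operations of a lax presheaf. Then, for each pair of objects $\xi,\zeta$ present, add one preimage of each element in the image of $G'(\xi,\zeta)\to G(w\xi,w\zeta)$. The map $G''\to G$ is a local isomorphism, since local injectivity is inherited. The cardinality of $G''$ is bounded in terms of $\B$ and $G$ alone.
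\end{construction}

\begin{lemma}\label{lem:glue}
The functor $q$ preserves the colimit that glues the $\Col(M_i)$ into $P=\Col(M_1,\dots,M_k)$.
\end{lemma}
\begin{proof}
Take morphisms $\Col(M_i)\to F$ in $\sQ$ that agree on common vertices. Represent them by maps $\Col(M_i')\to F$, where each $M_i'\to M_i$ is a local isomorphism. At each inner vertex $F_i$, the two resulting representatives agree on a common refinement $G_i\to F_i$. Replace the $M_i'$ by their restrictions to the $G_i$. The maps now glue to $\Col(M_1',\dots,M_k')\to F$. By Lemma \ref{lem:local}(3), this represents a morphism $P\to F$ with the required restrictions.

For uniqueness, represent two morphisms $P\to F$ by maps $P'\rightrightarrows F$, with $P'\to P$ a local isomorphism. Let $E\subseteq P'$ be their equalizer. The part of $E$ over $\Col(M_i)$ has the form $\Col(E_i)$, and the modules $E_i$ form a string. If the two morphisms agree on $\Col(M_i)$, then a local isomorphism into the corresponding part of $P'$ factors through $\Col(E_i)$. So $E_i\to M_i$ is a local isomorphism by Lemma \ref{lem:local}. Hence $\Col(E_1,\dots,E_k)\to P$ is a local isomorphism. It factors through $E$, so the two morphisms are equal.
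\end{proof}

\begin{construction}
For a lax presheaf $F$, put
\[ aF(x)=\sQ(Yx,F),\qquad aF(p)=\sQ(\gen p,F). \]
Sources and targets come from the vertices of $\gen p$, and units from the map $\gen{u_x}\to Yx$. By Lemma \ref{lem:glue}, a composable pair is a morphism $\gen{p,p'}\to F$. Its composite is the restriction along the map $\gen{p\otimes p'}\to\gen{p,p'}$ that classifies the composite of the two generating elements.

Naturality and the unit laws come from equations between such classifying maps, which hold in $\PB_0$. So does associativity, using Lemma \ref{lem:glue} for $\gen{p,p',p''}$. Thus $aF$ is a lax presheaf, functorial in $F\in\sQ$, and $q$ induces a map $\eta\colon F\to aF$.
\end{construction}

\begin{prop}\label{prop:unit}
The map $\eta\colon F\to aF$ is a local isomorphism.
\end{prop}
\begin{proof}
Let $\sigma\in aF(x)$ be represented on a local isomorphism $w\colon G\to Yx$. The image of $w_0$ is a covering sieve $R$, and $\sigma g$ comes from $F$ for every $g\in R$. Similarly, two objects of $F(x)$ that agree on $G$ have equal restrictions along each $g\in R$. So $\eta_0$ is $J$-locally bijective.

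Suppose that $\varphi,\varphi'\in F(p;\xi,\zeta)$ have the same image. Their equalizer in $\gen p$ contains both vertices, so it is $\Col(S)$ for a sieve $S$. A local isomorphism factors through it, so $S$ covers. Thus $\eta$ is $K$-locally injective on components.

Finally, let $\varphi\in aF(p;\eta\xi,\eta\zeta)$. Represent it by a map $\Col(M)\to F$, where $M\to Yp$ is a local isomorphism with sides $h,k$. After refining, the map to $F$ restricts to $\xi h$ and $\zeta k$ on the vertices. Put
\[ \widetilde M=h^*\otimes M\otimes k_!\colon Yx\pto Yy. \]
The cells $M\to Yp$ and $M\to u_F$ both factor through $\widetilde M$. By Lemma \ref{lem:local}(1), the globular cell $\widetilde M\to Yp$ is a local isomorphism. So $\varphi$ is also represented by a map $\Col(\widetilde M)\to F$, which restricts to $\xi$ and $\zeta$ on the vertices. The image of $\widetilde M(1,1)$ is a covering sieve on $p$. For each $\beta$ in this sieve, $\varphi\beta$ comes from $F(\xi,\zeta)$.
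\end{proof}

\begin{prop}\label{prop:refl}
The sheaves are exactly the lax presheaves orthogonal to all local isomorphisms. They form a localization of $\PB_0$ with reflector $a$, and $a$ inverts exactly the local isomorphisms.
\end{prop}
\begin{proof}
A morphism $\sigma\colon G\to F$ in $\sQ$ gives a map $\tilde\sigma=a\sigma\circ\eta\colon G\to aF$. If $\sigma=q(f)q(w)^{-1}$, then $\tilde\sigma w=\eta f$. Hence $q(\tilde\sigma)=q(\eta)\sigma$, and $\sigma$ is determined by $\tilde\sigma$.

Conversely, given $k\colon G\to aF$, put $\sigma=q(\eta)^{-1}q(k)$. Let $t$ be an object or element of $G$, regarded as a map into $G$. Its image $k(t)$ is a morphism of $\sQ$ with $\widetilde{k(t)}=kt$. So $q(kt)=q(\eta)k(t)$, that is, $k(t)=\sigma q(t)$. Thus $k=\tilde\sigma$.

This gives $\PB_0(G,aF)\cong\sQ(G,F)$, so $aF$ is orthogonal to all local isomorphisms. By Proposition \ref{prop:unit}, $\eta$ is a reflection onto the objects with that property. By two-out-of-three, $a$ inverts exactly the local isomorphisms. It is left exact because $\lim F_i\to\lim aF_i$ is a local isomorphism for every finite diagram.

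Orthogonality to the maps $\Col(S)\to\gen p$ and $R^\sharp\to Yx$, for covering sieves $S$ and $R$, is precisely (S1) and (S2). It remains to show that $\eta$ is invertible when $F$ is a sheaf. By (S1) for $F$ and $aF$, it is fully faithful. Suppose $\eta\xi=\eta\zeta$. The equalizer of $\xi,\zeta\colon Yx\rightrightarrows F$ is a pullback of the diagonal $F\to F\times_{aF}F$, so its inclusion is a local isomorphism. It is full because $\eta$ is fully faithful. Hence it is $R^\sharp$ for a cover $R$, and $\xi=\zeta$ by (S2). So $F$ is a full subobject of $aF$. An object $\sigma\colon Yx\to aF$ pulls $F$ back to $R^\sharp$ for some cover $R$. By (S2) the map $R^\sharp\to F$ extends to some $\xi\colon Yx\to F$, and $\eta\xi=\sigma$ by (S2) for $aF$.
\end{proof}

\begin{theo}\label{thm:sheaf}
For any double site, $\Sh(\B,J,K)$ is an equipment and a localization of $\PB$.
\end{theo}
\begin{proof}
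Sheaf modules are closed under restrictions and finite limits, and the unit of a sheaf is a sheaf module. Let $M\colon F\pto G$ be any module. By Lemma \ref{lem:local}(1), there is a sheaf module $aM\colon aF\pto aG$ whose restriction to $F$ and $G$ is $a_KM$. This gives a local isomorphism $M\to aM$.

Every sheaf module $P$ is orthogonal to every local isomorphism $M\to M'$. Indeed, the sides of a cell $M\to P$ extend uniquely by Proposition \ref{prop:refl}. The remaining data is a map in $\Mod(\sS)$, which extends uniquely by Lemma \ref{lem:local}(1).

Now $M_1\otimes\dots\otimes M_k\to aM_1\otimes\dots\otimes aM_k$ is a local isomorphism, and so is $u_F\to u_{aF}$. Hence multicells $(M_1,\dots,M_k)\to P$ correspond to multicells $(aM_1,\dots,aM_k)\to P$ for all $k\geq0$. This is the required adjunction. It also shows that $a(M\otimes M')$ is a composite of sheaf modules $M$ and $M'$. Left exactness on modules follows, as before, from closure of local isomorphisms under finite limits.
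\end{proof}

\subsection{The Classification of Localizations}

Fix a localization of the ordinary category $\PB_0$, with reflector $L$. Let $W$ be the class of maps that $L$ inverts. It satisfies two-out-of-three and is closed under finite limits and colimits. Call a subobject \textbf{dense} if its inclusion lies in $W$. Three standard facts will be used (cf. \cite{BK}).

\begin{enumerate}
\item[(D1)] A subobject through which a member of $W$ factors is dense. For its image under $L$ is monic and split epic.
\item[(D2)] Suppose that the images of some maps $G_i\to F$ generate $F$, and that $A\subseteq F$ pulls back to a dense subobject of each $G_i$. Then $A$ is dense. For the pullback of $LA$ along $F\to LF$ is a subobject containing all these images, so it is $F$.
\item[(D3)] The dense subobjects determine $W$. For a map lies in $W$ if and only if its image and the diagonal of its kernel pair are dense. This follows by factoring it as a strong epimorphism followed by a monomorphism, both of which $L$ preserves.
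\end{enumerate}

\begin{construction}\label{con:top}
Declare a sieve $R$ on $x$ to be $J$-covering if $R^\sharp\subseteq Yx$ is dense. Declare a sieve $S$ on a proarrow $p$ to be $K$-covering if $\Col(S)\subseteq\gen p$ is dense.
\end{construction}

\begin{prop}\label{prop:top}
The pair $(J,K)$ is a double topology, and $W$ is its class of local isomorphisms.
\end{prop}
\begin{proof}
\emph{The topology $K$.} Maximal sieves cover, and covers are stable under pullback because $W$ is. Let $S'$ cover $p$, and suppose that $\beta^{-1}S$ covers for each $\beta\in S'$. By Proposition \ref{prop:mod}(1), $\Col(S')$ is generated by its vertices and the elements $\beta$. So $\Col(S\cap S')$ is dense in it by (D2), and $S$ covers by (D1). Thus $K$ is a topology. Applying (D2) to all objects and elements of $F$ gives:
\begin{enumerate}
\item[(i)] A subobject $A\subseteq F$ containing every object is dense if and only if each $A(\xi,\zeta)\to F(\xi,\zeta)$ is $K$-locally surjective.
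\end{enumerate}
Consequently, if $P\to P'$ is a map in $\sB(x,y)$ with $\Col(P)\to\Col(P')$ in $W$, then $P\to P'$ is $K$-locally bijective. One applies (i) to the image and the diagonal.

\emph{Gluing.} Suppose that cells $M_1\to M_1'$ and $M_2\to M_2'$ share a side, and that both induce members of $W$ on collages. The shared side lies in $W$, being a pullback of either. Taking pushouts, $\Col(M_1,M_2)\to\Col(M_1',M_2')$ lies in $W$. Pulling back to the full subobject on the two outer vertices shows that
\begin{equation}\label{eq:glue} \Col(M_1\otimes M_2)\longrightarrow\Col(M_1'\otimes M_2')\quad\text{lies in }W. \end{equation}

\emph{Axiom (T1).} Apply \eqref{eq:glue} to a covering sieve $S\to p$ and the identity of $n$. It shows that $S\otimes n\to p\otimes n$ is $K$-locally bijective. Hence $P(-\otimes n)$ is a sheaf whenever $P$ is. The other side is symmetric.

\emph{Axiom (T2).} Let $\iota\colon R^\sharp\to Yx$ be dense. The collages of $\iota_!$ and $\iota^*$ are the full subobjects of $\gen{u_x}$ obtained by cutting one vertex down to $R$. Both contain the pullback of $R^\sharp$ along $\gen{u_x}\to Yx$, so both are dense. By \eqref{eq:glue}, $\Col(\iota^*\otimes\iota_!)\to\gen{u_x}$ lies in $W$. The component of $\iota^*\otimes\iota_!$ at the identities is a quotient of $\coprod_{f\in R}f^*\otimes f_!$, and it maps to $u_x$ by the counits. So the counits cover.

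\emph{The topology $J$.} Keep $\iota$ as above, and let $p\colon x\pto y$. Apply \eqref{eq:glue} to $\iota_!\to u_{Yx}$ and the identity of $Yp$. It shows that the full subobject of $\gen p$ obtained by cutting the first vertex down to $R$ is dense. The same holds for the second vertex by symmetry, and for both vertices by intersection. So (D2) gives:
\begin{enumerate}
\item[(ii)] A full subobject $A\subseteq F$ is dense if and only if $\xi^{-1}A_0$ is $J$-covering for every object $\xi$ of $F$.
\end{enumerate}
Maximal sieves cover, and covers are stable under pullback. If $R'$ covers and $f^{-1}R$ covers for each $f\in R'$, then $(R\cap R')^\sharp$ is dense in $R'^\sharp$ by (ii). So $R$ covers, and $J$ is a topology.

\emph{The class $W$.} Any subobject factors as $A\subseteq A^\sharp\subseteq F$, where $A^\sharp$ is the full subobject with the same objects as $A$. It is dense if and only if both inclusions are. By (i) and (ii), this says that it is a local isomorphism. By Proposition \ref{prop:refl}, the local isomorphisms are also the maps inverted by a left exact reflector. So the two classes coincide by (D3).
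\end{proof}

\begin{theo}\label{thm:class}
Let $\B$ be a small equipment. Taking sheaves gives bijections between
\begin{enumerate}
\item double topologies on $\B$;
\item localizations of the category $\dfib(\B)\simeq\PB_0$;
\item localizations of the double category $\dblfib(\B)\simeq\PB$.
\end{enumerate}
\end{theo}
\begin{proof}
Construction \ref{con:top} recovers a double topology from its local isomorphisms. So Propositions \ref{prop:refl} and \ref{prop:top} give the bijection between (1) and (2). By Theorem \ref{thm:sheaf}, every localization in (2) extends to one in (3).

It remains to see that a localization $\X$ of $\PB$ is determined by $\X_0$. It contains the units of its objects. It is closed under restrictions, since a restriction of a proarrow of $\X$ along arrows of $\X$ is orthogonal to the unit cells of the reflection. Conversely, every module $M$ is a restriction of $u_{\Col(M)}$, so $LM$ is a restriction of $u_{L\Col(M)}$. Thus the proarrows of $\X$ are exactly the restrictions of units along arrows of $\X_0$.
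\end{proof}

\section{Double Toposes}

\subsection{The Axioms}

\begin{define}
A small family of arrows into an object $A$ of an equipment is a \textbf{cover} if every fully faithful monomorphism into $A$ through which they all factor is invertible.
\end{define}

\begin{define}\label{def:topos}
A \textbf{double topos} is an equipment $\X$, with $\X_0$ locally small, satisfying the following axioms.
\begin{enumerate}
\item[(G1)] [Proarrows] Each $\X(A,A')$ is a topos, and $\otimes$ preserves small colimits in each variable.
\item[(G2)] [Limits] The category $\X_0$ has finite limits, and $u\colon\X_0\to\X_1$ preserves them.
\item[(G3)] [Covers] Covers are stable under pullback. The counits of a cover of $A$ are jointly epic in $\X(A,A)$.
\item[(G4)] [Collages] Every small $\X$-category $C$ has a collage, and the cells $C(i,j)\to u_{\Col C}$ are cartesian. The pullback $x_i\times_{\Col C}x_j$ is covered by the diagonal if $i=j$, and by the empty family otherwise.
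\item[(G5)] [Quotients] Every equivalence relation in $\X_0$ with fully faithful projections has a fully faithful coequalizer, of which it is the kernel pair.
\item[(G6)] [Generators] There is a set of objects such that every object has a cover by arrows out of members of this set.
\end{enumerate}
\end{define}

In the presence of (G1), finite limits in $\X_0$ give finite limits in $\X_1$: restrict all the proarrows to the limits of their sources and targets, and take the limit in that hom-category. So (G2) says that $u_{\lim A_i}\cong\lim u_{A_i}(\pi_i,\pi_i)$.

It follows that fully faithful arrows are stable under pullback. Hence covers compose: a fully faithful monomorphism through which the composites factor pulls back to an isomorphism along each arrow of the first cover. Regular epimorphisms are covers. The injections into a collage form a cover, because a cocone lifts along any fully faithful monomorphism through which its arrows factor.

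\begin{construction}[The Topos of Objects]
Let $\sC\subseteq\X_0$ be a small full subcategory containing a set as in (G6). The sieves in $\sC$ that are covers in $\X$ form a Grothendieck topology. For stability, pull back a cover and then cover each pullback by objects of $\sC$. Let $\sE$ be the topos of sheaves, and let
\[ \ob\colon\X_0\longrightarrow\sE \]
send $A$ to the sheafification of $\X_0(-,A)$. This functor is left exact.
\end{construction}

\begin{lemma}\label{lem:ob}
In a double topos, a small family is a cover if and only if its image under $\ob$ is jointly epic. An arrow $f$ is invertible if and only if it is fully faithful and $\ob f$ is invertible.
\end{lemma}
\begin{proof}
The image of a family into $A$ is jointly epic when every arrow $c\to A$, with $c\in\sC$, factors through the family locally on $c$. A cover has this property by (G3) and (G6). The converse holds because covers compose.

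Let $f\colon A\to A'$ be fully faithful with $\ob f$ invertible. The diagonal $A\to A\times_{A'}A$ is a section of a fully faithful arrow, so it is a fully faithful monomorphism. It is inverted by $\ob$, so it is a cover and hence invertible. Thus $f$ is itself a fully faithful monomorphism and a cover.
\end{proof}

\subsection{Localizations are Double Toposes}

In this subsection $\B$ is an arbitrary small double category, so $\PB$ may be only virtual.

\begin{lemma}\label{lem:cover}
Let $L\dashv N$ be a geometric morphism from an equipment $\X$ to $\PB$. Given maps $f_i\colon F_i\to F$, let $F'\subseteq F$ be the full subobject on the objects in their images. The $Lf_i$ form a cover if and only if $LF'\to LF$ is invertible.
\end{lemma}
\begin{proof}
The arrow $LF'\to LF$ is a fully faithful monomorphism through which the $Lf_i$ factor. This gives one direction. Let $m$ be any such monomorphism. The pullback of $Nm$ along $F\to NLF$ is a full subobject through which the $f_i$ factor, so it contains $F'$. Hence $LF'\to LF$ factors through $m$, which gives the other direction.
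\end{proof}

\begin{prop}\label{prop:axioms}
If a localization $\X$ of $\PB$ is a double category, then it is a double topos.
\end{prop}
\begin{proof}
As in the proof of Theorem \ref{thm:class}, $\X$ is closed under units and restrictions, so it is an equipment. It is closed under limits, so (G2) follows from (P1).

(G1) The category $\X(A,A')$ is reflective in $\PB(A,A')$. The reflector preserves pullbacks, which are pullbacks in $\PB_1$. It preserves the terminal object, which is a restriction of the terminal object of $\PB_1$. So $\X(A,A')$ is a topos by (P2). Its colimits are reflections of colimits of modules. Composites classify multicells into proarrows of $\X$, so (P2) and the adjunction show that $\otimes$ is cocontinuous in each variable.

(G3) The full subobject in Lemma \ref{lem:cover} commutes with pullback and $L$ is left exact, so covers are stable. Let $f_i\colon A_i\to A$ be a cover, with full subobject $A'\subseteq A$. The counit of $f_i$ classifies the multicell $(u_A(1,f_i),u_A(f_i,1))\to u_A$ given by composition in $A$. An element $\varphi$ of $A'$ has source $f_i\xi$ for some $i$ and $\xi$, and $\varphi=1_{f_i\xi}\cdot\varphi$. So two maps $u_A\rightrightarrows P$ in $\X(A,A)$ that agree on all the counits agree on $u_{A'}$. Since $L$ inverts $u_{A'}\to u_A$, they are equal.

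(G4) Form the collage in $\PB$ by (P4) and apply $L$. The result is a collage in $\X$ by adjointness, and $L$ preserves the cartesian cells. In $\PB$, the pullback of two distinct injections has no objects, and the diagonal of a single injection is surjective on objects. Left exactness and Lemma \ref{lem:cover} give the last clause.

(G5) Form the quotient by (P5) and apply $L$, which preserves coequalizers, kernel pairs and fully faithful arrows.

(G6) The maps $Yx\to A$ are jointly surjective on objects. By Lemma \ref{lem:cover}, the objects $LYx$ form a set as required.
\end{proof}

\section{The Representation Theorems}

\subsection{Flat Double Functors}

Fix a small equipment $\B$ and a double topos $\X$.

\begin{define}
A pseudo double functor $Z\colon\B\to\X$ is \textbf{flat} if $\ob\circ Z_0\colon\B_0\to\sE$ is flat and each functor $\B(x,y)\to\X(Zx,Zy)$ is flat.
\end{define}

The first condition does not depend on the choice of $\sC$. By Lemma \ref{lem:ob} and the filtering criterion, it says that the following families are covers:
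\begin{enumerate}
\item the arrows $Zx\to1$;
\item for each $x$ and $y$, the arrows $Zz\to Zx\times Zy$ induced by spans $x\leftarrow z\to y$;
\item for each $f,g\colon x\rightrightarrows y$, the arrows into the equalizer of $Zf$ and $Zg$ induced by those $h$ with $fh=gh$.
\end{enumerate}

\begin{construction}
Let $Z$ be flat. Its \textbf{nerve} $N=N_Z\colon\X\to\PB$ is given by
\[ NA(x)=\X_0(Zx,A),\qquad NA(p)=\X_1(Zp,u_A),\qquad NP(p)=\X_1(Zp,P). \]
It is a normal functor, and it preserves finite limits by (G2). Write $|{-}|$ for the cocontinuous extensions $[\B_0^{op},\set]\to\sE$ and $\sB(x,y)\to\X(Zx,Zy)$. All of these are left exact. By (G1), those of the second kind form a pseudofunctor on $\sB$. They have right adjoints $P\mapsto\X(Zx,Zy)(Z-,P)$.

A map $c\colon F\to NA$ assigns arrows $c_\xi\colon Zx\to A$ to the objects of $F$, and induces maps
\[ |F_0|\longrightarrow\ob A,\qquad|F(\xi,\zeta)|\longrightarrow u_A(c_\xi,c_\zeta). \]
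Call $c$ \textbf{exact} if all of these are invertible. In that case the $c_\xi$ cover $A$, and $\Ker c\cong|F^e|$.
\end{construction}

\begin{lemma}\label{lem:exact}
\begin{enumerate}
\item A finite limit of exact maps is exact.
\item Let $c\colon F\to NA$ and $c'\colon F'\to NA'$ be exact, and let $h\colon F\to F'$ and $g\colon A\to A'$ satisfy $Ng\circ c=c'h$. If $h$ is fully faithful, so is $g$. If $h$ is invertible, so is $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) follows from (G2) and the left exactness of $|{-}|$ and $\ob$. In (2), the restriction of $u_A\to u_{A'}(g,g)$ along $c_\xi$ and $c_\zeta$ is $|F(\xi,\zeta)|\to|F'(h\xi,h\zeta)|$. Restriction along covers reflects isomorphisms, by (G3) and Lemma \ref{lem:morita}(3). This proves the first claim. The second follows from Lemma \ref{lem:ob}, since $\ob g\cong|h_0|$.
\end{proof}

\subsection{Construction of the Left Adjoint}

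The left adjoint to $N$ is built in two steps, one for each kind of quotient. Call $F\to NA$ \textbf{universal} if it is initial among maps from $F$ to nerves.

\begin{lemma}\label{lem:step1}
If $Q_0$ is a coproduct of representables, then there is an exact universal map $Q\to NA$.
\end{lemma}
\begin{proof}
Let $C\subseteq Q^e$ be the full subcategory on the generators $\xi_i\in Q(x_i)$. By Lemma \ref{lem:free}, maps $Q\to NA'$ correspond to $\sB$-functors $C\to(NA')^e$. By adjointness, these correspond to cocones from the $\X$-category $|C|$ to $A'$. So $A=\Col|C|$ receives a universal map.

The map $|Q_0|=\coprod_i\ob Zx_i\to\ob A$ is epic because the injections cover. Its kernel pair is $\coprod_{i,j}\ob(Zx_i\times_AZx_j)$, whose diagonal is epic by (G4). So the map is invertible. The maps on components at pairs of generators are invertible by (G4). The other components are restrictions of these by \eqref{eq:res}, and $Z$ preserves companions and conjoints. So all are invertible.
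\end{proof}

\begin{lemma}\label{lem:step2}
Let $G\to F$ be fully faithful and surjective on objects, with kernel pair $R\rightrightarrows G$. Let $G\to NA$ and $R\to NT$ be exact maps compatible with a pair $T\rightrightarrows A$. Then $T$ is an equivalence relation with fully faithful projections, and the induced map $F\to N(A/T)$ is exact.
\end{lemma}
\begin{proof}
To be jointly monic, reflexive, symmetric and transitive is to have each of the arrows
\[ T\to T\times_{A^2}T,\qquad T\times_{A^2}A\to A,\qquad T\times_{A^2}T^{op}\to T,\qquad(T\times_AT)\times_{A^2}T\to T\times_AT \]
invertible. The corresponding maps for $R\rightrightarrows G$ are invertible, so Lemma \ref{lem:exact} applies. The same lemma shows that the projections are fully faithful. So $A/T$ exists by (G5), and (P5) gives the map $F\to N(A/T)$.

The map $\ob A\to\ob(A/T)$ is epic with kernel pair $\ob T$. Therefore
\[ |F_0|\cong|G_0|/|R_0|\cong\ob A/\ob T\cong\ob(A/T). \]
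Every object of $F$ comes from $G$, and both $G\to F$ and $A\to A/T$ are fully faithful. So the condition on components is inherited from $G$.
\end{proof}

\begin{prop}\label{prop:left}
If $Z$ is flat, then $N_Z$ is a geometric morphism $\X\to\PB$, and the units $F\to NLF$ are exact.
\end{prop}
\begin{proof}
\emph{Objects.} Given $F$, choose a surjection onto $F_0$ from a coproduct of representables. Pulling back elements gives a fully faithful map $Q\to F$ that is surjective on objects. Let $R$ be its kernel pair, and choose $Q'\to R$ in the same way. Lemma \ref{lem:step1} gives exact universal maps $Q\to NA$ and $Q'\to NA'$. The pair $Q'\rightrightarrows Q$ induces an arrow $A'\to A\times A$.

The kernel pair of $Q'\to R$ is $Q'\times_{Q\times Q}Q'$. By Lemma \ref{lem:exact}(1), it maps exactly to the nerve of $S=A'\times_{A\times A}A'$. Lemma \ref{lem:step2} then gives a quotient $T=A'/S$ and an exact map $R\to NT$. The arrow $A'\to A\times A$ factors through $T$. The resulting pair $T\rightrightarrows A$ is compatible with $R\rightrightarrows Q$, because $Q'\to R$ is epic. A second application of Lemma \ref{lem:step2} gives an exact map $F\to N(A/T)$.

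Since $Q'\to R$ and $A'\to T$ are epic, $F$ is the coequalizer of $Q'\rightrightarrows Q$ and $A/T$ is the coequalizer of $A'\rightrightarrows A$. So the map is universal. Put $LF=A/T$. For a finite diagram, both $L(\lim F_i)$ and $\lim LF_i$ receive exact maps from $\lim F_i$. By Lemma \ref{lem:exact}(2), the comparison between them is invertible.

\emph{Modules.} Write $c$ for the units just constructed. By exactness and Lemma \ref{lem:morita}(3), restriction gives equivalences
\[ \X(LF,LG)\simeq\Mod(\X)(|F^e|,|G^e|) \]
compatible with composition and units. For $M\colon F\pto G$, let $LM$ correspond to $|M|$. Thus $LM(c_\xi,c_\zeta)\cong|M(\xi,\zeta)|$.

Consider a multicell $(M_1,\dots,M_k)\to NP$. Its sides factor uniquely through the units, and after restricting $P$ we may assume that they are the units. By Proposition \ref{prop:mod}(2), the multicell is then a map of $\sB$-bimodules $M_1\otimes\dots\otimes M_k\to(NP)(c,c)$. By adjointness, this is a map $|M_1|\otimes\dots\otimes|M_k|\to P(c,c)$. By the displayed equivalence, this is a map $LM_1\otimes\dots\otimes LM_k\to P$. The argument includes $k=0$, so $L$ is a normal functor left adjoint to $N$.

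For a finite diagram of modules, the comparison $L(\lim M_i)\to\lim LM_i$ has invertible sides. Its restrictions along the covers $c$ are the maps $|\lim M_i(\xi_i,\zeta_i)|\to\lim|M_i(\xi_i,\zeta_i)|$, which are invertible. So $L$ is left exact on modules too.
\end{proof}

\subsection{The Theorems of Giraud and Diaconescu}

\begin{theo}\label{thm:giraud}
For a double category $\X$, the following are equivalent.
\begin{enumerate}
\item $\X$ is equivalent to a localization of $\dbllax(\B^{op},\spn)\simeq\dblfib(\B)$ for some small double category $\B$.
\item $\X$ is equivalent to $\Sh(\B,J,K)$ for some double site.
\item $\X$ is a double topos.
\end{enumerate}
\end{theo}
\begin{proof}
Theorem \ref{thm:sheaf} shows that (2) implies (1), and Proposition \ref{prop:axioms} shows that (1) implies (3).

Assume (3). Take a set of objects as in (G6), with all arrows between them. Take a generating set in each hom-topos between these objects, together with the units and the companions and conjoints of all the arrows. Close these proarrows under $\otimes$, and include all cells between them. The result is a small equipment $\B$, with an inclusion $Z\colon\B\to\X$.

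Use $\sC=\B_0$ to define $\sE$. Then the extension of $\ob\circ Z_0$ is sheafification, which is left exact. Each $\B(x,y)\to\X(x,y)$ is flat and dense, being the inclusion of a full generating subcategory. So $Z$ is flat, and Proposition \ref{prop:left} gives a geometric morphism $L\dashv N$.

For any object $A$ we have $|(NA)_0|=\ob A$. For any proarrow $P$, density gives $|NP(\xi,\zeta)|\cong P(\xi,\zeta)$. Hence the identity of $NA$ is exact, and the counit $LNA\to A$ is invertible by Lemma \ref{lem:exact}(2). The counit $LNP\to P$ therefore has invertible sides. It restricts along covers to the isomorphisms $|NP(\xi,\zeta)|\cong P(\xi,\zeta)$, so it is invertible as well. Thus $\X$ is a localization of $\PB$, and (2) follows from Theorem \ref{thm:class}.
\end{proof}

\begin{cor}
A localization of a double topos is a double topos. Every localization of the ordinary category $\X_0$ of a double topos extends uniquely to a localization of $\X$.
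\end{cor}
\begin{proof}
Write $\X$ as a localization of $\PB$ with $\B$ a small equipment. Localizations of $\X$ or $\X_0$ are localizations of $\PB$ or $\PB_0$ contained in them. Apply Theorem \ref{thm:class}. Its bijections preserve inclusions, since the proarrows of a localization are the restrictions of its units.
\end{proof}

\begin{theo}\label{thm:dia}
Let $(\B,J,K)$ be a double site and $\X$ a double topos. Composing left adjoints with $aY$ gives an equivalence between
\begin{enumerate}
\item geometric morphisms $\X\to\Sh(\B,J,K)$, with transformations of their left adjoints; and
\item flat double functors $\B\to\X$ that take $J$-covering sieves to covers and $K$-covering sieves to jointly epic families, with their transformations.
\end{enumerate}
\end{theo}
\begin{proof}
First consider geometric morphisms $L\dashv N$ into $\PB$. The composite $Z=LY$ is a pseudo double functor, and $N\cong N_Z$ by (P3) and adjointness. The functor $L\colon\sB(x,y)\simeq\PB(Yx,Yy)\to\X(Zx,Zy)$ is left exact, and it has a right adjoint given by $N$ followed by restriction along the units. So it is the extension of $Z$, which is therefore flat on hom-categories.

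For $Y$ in place of $Z$, the three families in the filtering criterion are jointly surjective on objects. By left exactness and Lemma \ref{lem:cover}, $L$ takes them to covers. So $Z$ is flat.

Conversely, a flat $Z$ gives a geometric morphism by Proposition \ref{prop:left}, and $LY\cong Z$ by (P3). By the Yoneda lemma in $\X_0$ and $\X_1$, transformations $Z\to Z'$ correspond to transformations $N_{Z'}\to N_Z$. By taking mates, these correspond to transformations of the left adjoints.

Geometric morphisms into $\Sh(\B,J,K)$ are those into $\PB$ whose right adjoint takes values in sheaves and sheaf modules. The components of all the modules $NP$ are $K$-sheaves if and only if $|S|\to Zp$ is invertible for each covering sieve $S$. That map is monic by flatness, so this says that $Z$ takes $S$ to a jointly epic family. All the $NA$ satisfy (S2) if and only if $L$ inverts each $R^\sharp\to Yx$ with $R$ covering. By Lemma \ref{lem:cover}, this says that $Z$ takes $R$ to a cover.
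\end{proof}

\subsection{Examples}

\begin{example}
The double category $\prof=\widehat{\mathbf 1}$ is the terminal double topos. Indeed, a flat functor $\mathbf 1\to\X$ is an object $A$ with $\ob A$ and $u_A$ terminal. By (G2) and Lemma \ref{lem:ob}, this says that $A$ is terminal. In contrast, $\spn$ fails (G4), since a nontrivial monoid is not a restriction of an identity span.
\end{example}

\begin{example}
By Theorem \ref{thm:giraud}, $\dblfib(\B)$ is a double topos whenever its modules compose, whether or not $\B$ is an equipment. For a category $\sC$ regarded as a double category with only unit proarrows, the presheaves are the categories and profunctors internal to $[\sC^{op},\set]$. Levelwise sheafification then shows that $\prof(\sE)$ is a double topos for every topos $\sE$.
\end{example}

\begin{example}
Let $\mathscr V$ be a topos with a biclosed monoidal structure. Regard a small full monoidal generating subcategory as an equipment with one object and one arrow. Take $J$ trivial and $K$ the topology of jointly epic families. The sheaves are the $\mathscr V$-categories, so $\mathscr V$-categories and $\mathscr V$-profunctors form a double topos.
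\end{example}

\begin{example}
Let $\X$ have exactly one proarrow between any two objects and exactly one cell with any boundary. Every arrow is fully faithful, covers are the jointly extremal epic families, and collages are coproducts. Definition \ref{def:topos} then reduces to Giraud's axioms for $\X_0$.
\end{example}

\begin{example}
Let the morphisms of a small category $\sC$ be the proarrows of an equipment with only identity arrows and cells. Its lax presheaves form $\cat/\sC$. A double topology amounts to saying which proarrows and objects are covered by the empty sieve. By Theorem \ref{thm:class}, the localizations of $\cat/\sC$ therefore correspond to pairs consisting of a two-sided ideal $I$ of morphisms and a set of objects whose identities lie in $I$. In particular $\cat$ has exactly three localizations: itself, the codiscrete categories, and the terminal category.
\end{example}

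\begin{example}\label{ex:finite}
Finite categories and finite profunctors form an essentially small equipment $\B$, and the proof of Theorem \ref{thm:giraud} presents $\prof$ as sheaves on it. The functors $\mathbf 1\to x$ cover a finite category $x$. The sheaf associated to a category $A$ has the functors $x\to A$ as its objects over $x$, and these are not determined by their restrictions to that cover. So the objects of a double sheaf need not form even a separated presheaf for $J$.
\end{example}

\section{Prospectus}

Two questions are left open.

\subsection{Virtual Localizations}

Theorem \ref{thm:giraud} allows any small double category as the domain of the presheaves, but it characterizes only those localizations whose proarrows compose. For general $\B$ there may be localizations that are only virtual. The classification in Section 3 does not cover them, since Proposition \ref{prop:mod} uses companions and conjoints.

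\subsection{Elementary Double Toposes}

The axioms given here involve small colimits, whereas \cite{Lam} ultimately has an elementary theory in view. An elementary notion should include the examples above and single them out among its models by cocompleteness and (G6). Theorem \ref{thm:giraud} gives a precise test for any proposed definition.

\end{document}
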